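# Absence of an Anderson localization transition for quantum droplets in disordered potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional quantum droplet released into a speckle-like potential is analyzed within the generalized Gross-Pitaevskii equation. Simulations have suggested a transition to Anderson localization above a critical disorder strength, with diffusion exponents near 0.2. We prove that the continuum equation has no such transition. For every droplet size and every disorder strength, almost surely, the squared width exceeds $t^\alpha$ at arbitrarily late times for each $\alpha<1/2$, and the tails have no finite localization length. The cause is radiation from zeros of the wave function, where the Lee-Huang-Yang term is not smooth. Most of the droplet nevertheless stays in a bounded interval forever if its disorder energy is below an explicit threshold.

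## I. Introduction

Anderson localization (AL) of expanding condensates has been observed in one dimension (1D) [1]. Approximate theory and simulations indicate that fast components can spoil the exponential profile and keep the width growing [2]. With interactions, lattice simulations show subdiffusion [3]. Rigorous lattice results point the other way: they give localization for very long times [4] and a very slow decay of the peak [5].

Quantum droplets are self-bound states in which mean-field forces balance the Lee-Huang-Yang (LHY) fluctuations [6]. Mehri and Boudjemâa [7] simulated a 1D droplet among random Gaussian spikes. They reported AL above a critical disorder strength, a saturating localization length, and diffusion exponents $\alpha\simeq0.2$–$0.3$ at strong disorder.

The aim of this work is to decide whether that transition exists at infinite times. We show that it does not: the asymptotic exponent is at least $1/2$, almost surely and for all parameters. We know of no published proof of a power-law lower bound for a prescribed localized state in a nonlinear equation with static 1D disorder. We also prove that a different kind of localization, confinement of the core, holds at arbitrarily weak disorder.

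Several ingredients come from earlier work. Conservation laws were used to prove self-trapping in [8] and confinement by barriers in [9]. Loss of regularity at zeros of the solution was studied in [10]. We also use exponential weights with a frequency splitting [11], optimally truncated iteration [12], and the duality argument for local smoothing [13].

Section II defines the model. Section III treats the density profile, the width and the localization length. Section IV concludes.

## II. Model

In the units of [7], after the trap is switched off,

$$i\psi_t=H\psi+F(\psi),\qquad H=-\tfrac12\partial_z^2+U,\qquad F(\psi)=(|\psi|^2-|\psi|)\psi .\tag{1}$$

The potential is

$$U(z)=\sum_iU_s(z-z_i),\qquad U_s(z)=\frac{U_0}{\sigma\sqrt\pi}e^{-z^2/\sigma^2}.$$

The $z_i$ form a Poisson process of density $\rho$, which is the infinite-line version of independently placed spikes. The parameters $U_0,\sigma,\rho>0$ are arbitrary. Subtracting the mean of $U$ would only change a phase.

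The initial state is the free droplet [6],

$$\phi(z)=\frac{2s^2/3}{1+\sqrt{1-s^2}\cosh\kappa z},\qquad \kappa=\tfrac23s,\quad 0<s<1 .\tag{2}$$

It has chemical potential $-\kappa^2/2$ and norm $N=\frac43(\operatorname{artanh}s-s)$. It minimizes the clean energy $\int(\frac12|\psi_z|^2+\frac12|\psi|^4-\frac23|\psi|^3)$ at fixed norm, with minimum $e(N)=-\frac29N+\frac8{81}s^3$. The function $e$ is strictly concave. As $z\to+\infty$,

$$\phi=A_1e^{-\kappa z}+A_2e^{-2\kappa z}+O(e^{-3\kappa z}),\qquad A_1>0.\tag{3}$$

By Borel–Cantelli, almost surely $[j,j+1]$ contains at most $2\log|j|/\log\log|j|$ spikes for all large $|j|$. Hence on every fixed horizontal strip

$$U(x+iy)=o(\log|x|).\tag{4}$$

Since $U\ge0$ and $F$ is locally Lipschitz on the energy space, the solution is global, conserves norm and energy, and is bounded in $H^1$ [14]. In particular $|F(\psi)|\lesssim|\psi|^2\lesssim|\psi|$. Constants implied by $\lesssim$ never depend on the large parameters $k$ and $R$ used below.

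## III. Analytical results

### A. Density profile

The energy needed to split off a norm $m$ is $D(m)=e(m)+e(N-m)-e(N)$. It increases on $[0,N/2]$, and $D(N/2)\to8/81$ for large droplets. Let $\mathcal E=\int U\phi^2dz$.

**Theorem 1.** *Suppose $\mathcal E<D(N/2)$, and define $m_*<N/2$ by $D(m_*)=\mathcal E$. Almost surely on this event there is a finite $R$ with*

$$\int_{|z|>R}|\psi(z,t)|^2dz\le m_*\quad\text{for all }t.$$

*The event has positive probability for every $U_0$, and probability at least $1-\rho U_0N/D(N/2)$.*

*Proof.* Almost surely there are unit intervals with $U\ge3/2$ arbitrarily far out on both sides. Choose one on each side. Let $\chi_1=\cos\theta$ and $\chi_2=\sin\theta$, where $\theta=0$ between the intervals, $\theta=\pi/2$ outside them, and $\theta$ is linear across each. Take the intervals so distant that $m(t)=\|\chi_2\psi\|^2$ starts below $N/2$.

Replacing $\psi$ by the pair $\chi_1\psi,\chi_2\psi$ adds $\frac{\pi^2}8|\psi|^2$ to the kinetic energy density on the two intervals. It adds at most $\frac19|\psi|^2$ to the interaction density there, because

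$$1-\textstyle\sum\chi_j^3\le1-\sum\chi_j^4\le\tfrac12,\qquad \tfrac12|\psi|^2-\tfrac23|\psi|\ge-\tfrac29 .$$

The potential energy pays for both. Thus $e(N)+\mathcal E\ge e(m)+e(N-m)$, that is, $D(m(t))\le\mathcal E$. Continuity of $m$ gives $m(t)\le m_*$.

The probability bound is Markov's inequality with $\langle\mathcal E\rangle=\rho U_0N$. Positivity follows by conditioning on a long spike-free interval around the origin. ∎

### B. Width and localization length

Let $M_p(t)=\int|z|^p|\psi|^2dz$, so that the squared width is $q^2=M_2$.

**Theorem 2.** *For all $N,U_0,\sigma,\rho>0$, almost surely*

$$\limsup_{T\to\infty}\frac1{T^{1+\alpha}}\int_0^TM_p(t)\,dt=\infty\qquad\text{for all }p>\tfrac32,\ \alpha<p-\tfrac32 .$$

*The same holds for the disorder average of $M_p$. In particular, $\limsup_{t\to\infty} q^2(t)/t^\alpha=\infty$ for every $\alpha<1/2$.*

Say that $\psi$ has *rate* $a$ if

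$$\sup_{0\le t\le T}\|\psi(t)\|_{L^2(z>R)}=O(e^{-aR})\quad\text{for every }T.\tag{5}$$

A localization length $L_{\rm loc}$ in the sense of [7], with $|\psi|^2\lesssim e^{-2|z|/L_{\rm loc}}$, would give the rate $1/L_{\rm loc}$.

**Theorem 3.** *For all $N,U_0,\sigma,\rho>0$, almost surely $\psi$ has no positive rate.*

The two theorems are linked by a deterministic statement.

**Proposition.** *Assume (4). If $\int_0^TM_p\,dt\lesssim T^{1+\alpha}$ for $T\ge1$, with $p>3/2$ and $\alpha<p-3/2$, then $\psi$ has rate $\kappa/100$.*

The Proposition and Theorem 3 give the almost sure part of Theorem 2. A bound on the disorder average would give, by summing over dyadic $T$, an almost sure bound with any larger $\alpha$. This proves the averaged part.

### C. Fast waves

Fast waves are almost unreflected by an analytic potential. We write $v$ for the wave number and $\omega=v^2/2$.

**Lemma 1.** *Fix $b\ge1$. Let $|U|\le K\le k$ within complex distance $b$ of a real interval, with $k$ large. On that interval there is a function $P(z,v)$, analytic in $|v|>k$ and real for real $v$, with these properties:*

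1. *$|P-v|+|P_z|\lesssim K/|v|$.*
2. *$P^{-1/2}\exp(\pm i\int^zP)$ solve $(H+\varepsilon-\omega)u=0$, with $|\varepsilon(z,v)|\le|v|^2e^{-bk/4}$.*
3. *Changing $U$ by at most $\delta$ on the disc of radius $b$ about $z$ changes $P(z,v)$ by $O(\delta)$.*

*Proof.* For $P=ve^\varphi$, the condition $\varepsilon=0$ reads

$$\varphi=\tfrac12\log\big[1+v^{-2}(\tfrac14\varphi_z^2-\tfrac12\varphi_{zz}-2U)\big].$$

Iterate this map $\lfloor bk/8\rfloor$ times from $\varphi=0$, shrinking the complex neighborhood by $4/k$ at each step. By Cauchy's estimates, the map preserves the ball $|\varphi|\le2K/|v|^2$ and contracts by a factor $1/25$. It is also Lipschitz in $U$. The last iterate has all three properties. ∎

For $|v|\ge(1+\delta)k$ with $\delta$ fixed, Cauchy's estimates give $P_v=1+O(K/|v|^2)$ and $P_{vv}=O(K/|v|^3)$. Over any bounded real interval of such $v$,

$$\Big|\int\frac{v}{\sqrt{P(z)P(z')}}\exp\Big(i\!\int_z^{z'}\!\!P-i\omega\tau\Big)dv\Big|\lesssim|\tau|^{-1/2}.\tag{6}$$

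To see this, note that the amplitude has bounded variation, and put $L=|z-z'|$.

- For $v\ge L/(2|\tau|)$, the second derivative of the phase exceeds $|\tau|/2$ in modulus, and van der Corput's lemma [15] applies.
- For smaller $v$, the first derivative exceeds $L/3$ in modulus. One integration by parts gives $O(1/L)$, and the trivial bound is $O(L/|\tau|)$. Their geometric mean is $|\tau|^{-1/2}$.

### D. Slow spreading forces exponential tails

We prove the Proposition. Increase $\alpha$ so that $\alpha\ge0$ and $r=p-\alpha\le2$. Set

$$\nu=1-1/r\in(\tfrac13,\tfrac12],\qquad\gamma=\tfrac12(1+3\nu)\in(1,\tfrac54].$$

Fix $1<\lambda<\gamma$ and $B\ge3$. For large $k$ and $j=0,\dots,6$, define

$$k_j=k\Big[1+\frac{j(\lambda-1)}6\Big],\qquad m_j(t)=\int_{z>k_j(B+t)}|\psi|^2dz,\qquad\mathcal M(k)=\sup_{t\ge0}\int_t^{t+1}m_0 .$$

The hypothesis gives

$$\int_T^\infty m_0\,dt\lesssim k^{-p}(1+T)^{1-r}.\tag{7}$$

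Call a quantity *small* if it is $O(k^Ce^{-\kappa Bk/4})$ for some $C$. We will show that

$$\mathcal M(\lambda k)\lesssim\mathcal M(k)^\gamma+\text{small}.\tag{8}$$

Put $Z=e^{20\kappa Bk}$. By (4), Lemma 1 applies on $|z|\le3Z$ with $K=o(k)$. Take $b$ so large that $\varepsilon$ stays small after multiplication by the fixed powers of $Z$ that occur below.

**Step 1: the source.** The function $\Psi=\mathbf 1_{t>0}(\psi-e^{-t}\phi)$ solves

$$i\Psi_t=H\Psi+G,\qquad G=\mathbf 1_{t>0}\big[F(\psi)+e^{-t}(H+i)\phi\big].$$

In the cone $\Gamma=\{z>k_1(B+t)\}$, all terms containing $\phi$ are $e^{-t}$ times a small quantity. So $\Lambda(t)=\int_\Gamma|G|\,dz\lesssim m_1(t)+e^{-t}\cdot\text{small}$. We claim that

$$\mathcal N:=\iint\frac{\Lambda(t)\Lambda(t')}{|t-t'|^{1/2}}\,dt\,dt'\lesssim k^{-1}\mathcal M^\gamma+\text{small}.\tag{9}$$

The norm beyond a smooth cutoff between the speeds $k_0$ and $k_1$ changes at a rate $O(\sqrt{m_0})$. Therefore

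$$\sup_tm_1\lesssim\mathcal M^{1/2}.\tag{10}$$

Splitting at $T=(k^p\mathcal M)^{-1/r}\gtrsim1$ and using (7) gives $S:=\int_0^\infty m_1\lesssim k^{-1}\mathcal M^\nu$. Splitting at $|t-t'|=\mathcal M^{1/2}$, $1$ and $S/\mathcal M$ gives

$$\int|t-t'|^{-1/2}m_1(t')\,dt'\lesssim\mathcal M^{3/4}+(\mathcal MS)^{1/2}.$$

Multiplying by $S$ proves (9).

**Step 2: a boundary layer.** Let $h(x)=e^{-1/x^2}$ for $x>0$. This function is of Gevrey class $3/2$. Fix $t_0\in[-1,Z^{1/10}]$ and define two cutoffs:

- $\vartheta(t)$ rises from 0 to 1 on $[-2,-1]$ and falls to 0 on $[t_0,t_0+1]$, with profile $h(x)/[h(x)+h(1-x)]$.
- $\Xi$ rises from 0 at $k_5$ to 1 at $k_6$, with $\sqrt{\Xi'}$ a rescaled copy of $h(x)h(1-x)$.

Put

$$\zeta=\vartheta(t)\Big[\frac{\Xi'(z/(B+t))}{B+t}\Big]^{1/2},\qquad u=\zeta\Psi .$$

A hat denotes $\int e^{i\omega t}(\cdot)\,dt$. The layer has three properties:

- (i) $|\hat\zeta|+|\hat\zeta_z|\lesssim Ze^{-c|\omega|^{2/3}}$.
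- (ii) $|\zeta|+|\zeta_t|+|\zeta_z|\lesssim z^{-1/2}$.
- (iii) $|\zeta_z|\le o(k)\zeta$ and $|\zeta_t|+|\zeta_{zz}|\le o(k^2)\zeta$, up to additive errors $O(e^{-ck^{1.1}})$.

For (iii), use $h'=2h(\log1/h)^{3/2}$ where the cutoff factors exceed $e^{-k^{1.1}}$.

Split $u=u_<+u_>$ sharply at $\omega=k_4^2/2$. Norms of these functions are in $L^2(dz\,dt)$.

**Step 3: high frequencies.** We claim that

$$k\|u_>\|^2+|\langle u_>,\partial_zu_>\rangle|\lesssim k\mathcal N+\text{small}.\tag{11}$$

The norms of $u$ in $L^2_tH^1_z$ and of $u_t$ in $L_t^2H_z^{-1}$ are $O(k^CZ^{1/20})$. By interpolation, frequencies $\omega>Z$ contribute $O(k^CZ^{-2/5})$, which is small. It remains to bound

$$\int dz\int_{k_4^2/2}^Z\big(v|\hat u|^2+v^{-1}|\hat u_z|^2\big)\,d\omega .\tag{12}$$

Cut $\Psi$ off smoothly on $Z\le z\le2Z$ and on $Z^2\le t\le2Z^2$. Call the result $\Psi^\sharp$ and its source $G^\sharp$. For $k_2^2/2\le\omega\le3Z$, integrate the stationary equation inward from $z=2Z$. By Lemma 1, up to a small error,

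$$\hat\Psi^\sharp(z)=2\int_z^{2Z}\frac{\sin\int_z^{z'}P}{\sqrt{P(z)P(z')}}\,\hat G^\sharp(z')\,dz'.\tag{13}$$

Let $f(\omega)$ be the indicator of $[k_3^2/2,2Z]$ convolved with a normalized Gaussian of width $k^{5/4}$, and then restricted to $[k_2^2/2,3Z]$. By (i), we may replace $\hat\Psi$ by $f\hat\Psi^\sharp$ in (12) at a small cost.

Write $G^\sharp=G_1+G_2+G_3$. Here $G_1$ is the cut-off $G$ restricted to $\Gamma$, and $G_2$ is the commutator with the spatial cutoff, restricted to $t\le2Z$. The remainder $G_3$ vanishes in $\Gamma$.

The term $G_3$ does not reach the layer. If $(z,t)\in\operatorname{supp}\zeta$, $z'\ge z$ and $(z',t')\notin\Gamma$, then

$$t'-t\ge(z'-z)/k_1+c,\qquad c=k_5/k_1-1>0.$$

The kernel connecting these points is an integral over $\omega$ with the factor $f\exp[i\omega(t'-t)\pm i\int_z^{z'}P]$. Shift $\omega$ by $ik^{5/4}$. Since $|\partial_\omega P|\le1/k_1$, we gain $e^{-ck^{5/4}}$, and on the vertical segments $|f|\le e^{-c'k^{3/2}}$. The same applies to the $z$-derivative of the kernel.

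Let $\hat Y$ be $f$ times the right side of (13), with source $G_1+G_2$. For each $z$,

$$\int\big(v|\hat Y|^2+v^{-1}|\hat Y_z|^2\big)d\omega\lesssim\sum_\pm\int_{k_2^2/2}^{3Z}\Big|\int_z^{2Z}\frac{e^{\pm i\int^{z'}P}}{\sqrt{P(z')}}(\hat G_1+\hat G_2)\,dz'\Big|^2d\omega .$$

For $G_1$, expand the square and use (6). The result is $O(\mathcal N)$. For $G_2$, integrate the term containing $\Psi_z$ by parts and use Plancherel's theorem. The result is

$$O\Big(Z^{-1/2}\int_0^{2Z}\!\!\int_{z>Z}|\Psi|^2dz\,dt\Big)=O(Z^{-1}).$$

By (ii) and interpolation, multiplication by $\zeta$ has norm $O(z^{-1/2})$ for the frequency weights $(k^2+|\omega|)^{\pm1/2}$. The term $\zeta_zY$ obeys the same bound. Since $\int dz/z\lesssim\log Z\lesssim k$, we obtain (11).

**Step 4: norm balance.** Let $I(t)=\int\Xi(z/(B+t))|\Psi|^2dz$. Because $\operatorname{Im}\bar\psi F(\psi)=0$, the continuity equation gives

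$$-\int(\vartheta^2)'I\,dt\le\operatorname{Im}\langle u,u_z\rangle-k_5\|u\|^2+\text{small}.\tag{14}$$

The right side splits orthogonally into the contributions of $u_<$ and $u_>$. To estimate the first, pair $u_<$ with

$$(i\partial_t-H)u=\zeta G+i\zeta_t\Psi+\partial_z(\zeta_z\Psi)-\tfrac12\zeta_{zz}\Psi .$$

Using $U\ge0$, $|F(\psi)|\lesssim|\psi|$ and (iii), we find

$$\|\partial_zu_<\|^2\le\big(k_4^2+o(k^2)\big)\|u_<\|^2+o(k^2)\|u_>\|^2+\text{small}.$$

The contribution of $u_<$ to (14) is therefore at most

$$\frac{\|\partial_zu_<\|^2}{2k_5}-\frac{k_5}2\|u_<\|^2\le o(k)\|u_>\|^2+\text{small}.$$

By (9) and (11), the left side of (14) is $O(\mathcal M^\gamma)+\text{small}$. It controls the integral of $m_6$ over the positive times in $[t_0+\frac13,t_0+\frac23]$. Times beyond $Z^{1/10}$ give a small contribution by (7). This proves (8).

**Step 5: iteration.** Choose $\gamma'\in(\lambda,\gamma)$. Since $\mathcal M(k)\to0$, for large $k$ we have

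$$\mathcal M(\lambda k)\le\max\{\mathcal M(k)^{\gamma'},e^{-\kappa Bk/5}\}.$$

Along a geometric sequence of ratio $\lambda$, the quantity $-k^{-1}\log\mathcal M(k)$ thus grows by a factor $\gamma'/\lambda>1$ at each step until it reaches $\kappa B/(5\lambda)$. It never falls below that value afterwards.

Monotonicity of $\mathcal M$ gives $\mathcal M(k)\le e^{-\kappa Bk/8}$ for all large $k$. By (10), for $t\le B$ and $R=3Bk$,

$$\|\psi(t)\|_{L^2(z>R)}\lesssim e^{-\kappa R/96}.$$

Since $B$ is arbitrary, the Proposition follows. ∎

### E. Exponential tails are impossible

We now prove Theorem 3. The idea is that a suitable cluster of spikes in the tail creates a zero of the wave function. The LHY term then radiates with an amplitude that decays only as a power of the wave number.

**Lemma 2.** *Let $V$ be a finite sum of spikes with $|\operatorname{Im}V|\le K$ on the strip $|\operatorname{Im}z|\le b$. Let $iu_t=(-\frac12\partial_z^2+V)u+G$.*

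*(a) If $G=0$, $\beta$ is real and both lines lie in the strip, then*

$$\|e^{\beta x}u(x+iy,t)\|_{L^2_x}\le e^{K|t|}\|e^{\beta x}u(x+iy-i\beta t,0)\|_{L^2_x}.$$

*(b) Let $\beta>0$ and $|\operatorname{Im}z|+2\beta T\le b-\delta$. For data and source analytic in the strip, and $0\le t\le T$,*

$$|u(z,t)|\le C_{\beta,b,\delta,T}\,e^{KT}\sup_{|\operatorname{Im}z'|\le b}e^{-\beta|z-z'|}\Big(|u(z',0)|+\sup_{t'\le t}|G(z',t')|\Big).$$

*Proof.* (a) As a function of $(x,t')$, the function $e^{\beta x}u(x+iy+i\beta(t'-t),t')$ solves a Schrödinger equation with the shifted potential plus $\beta^2/2$. This is justified term by term in the Dyson series. Its norm grows at a rate at most $K$.

(b) Decompose the data and source using $1=\pi^{-1/2}\int e^{-(z'-c)^2}dc$. Apply (a) to each piece with the weight $e^{\pm2\beta(x-c)}$, taking the sign of $\operatorname{Re}z-c$. The mean value property turns the $L^2$ bounds into a pointwise bound with the integrable factor $e^{-\beta|\operatorname{Re}z-c|}$. This constructs the solution. It is unique among solutions of exponential growth, as one sees by pairing with evolved Gaussians. ∎

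Let $H_R$ contain only the spikes in $[-R^2,R^2]$. By (4), $e^{KT}=R^{o(1)}$ for all fixed $b$ and $T$. Define $w$ by

$$iw_t=H_Rw,\qquad w(z,0)=A_1e^{-\kappa z}.$$

Lemma 2 gives $|w|\le R^{o(1)}e^{-\kappa\operatorname{Re}z}$ on fixed strips and bounded time intervals. Write $F_0(w)=-|w|w$.

**Step 1: a positive rate makes the tail linear.** Suppose $\psi$ has rate $a>0$. Since $\|\psi\|_{L^\infty(z>R)}^2\lesssim\|\psi\|_{L^2(z>R)}$, the source $F(\psi)$ has rate $3a/2$.

Fix $T$ and a small $\epsilon$. Let $t\le T$, $k=\epsilon R$ and $R'\in[R/2,3R]$. For a unit vector $h\in L^2(z>R')$, define

$$\chi_\pm(t+\tau)=e^{-i\tau H_R}f_\pm(-i\partial_z)h,\qquad f_\pm(v)=\tfrac12[1\pm\operatorname{erf}(v-k)],\qquad\pm\tau\ge0 .$$

The multiplier $e^{-\beta\tau(v-k)}f_\pm(v-i\beta)$ is bounded. So Lemma 2(a) gives, for every fixed $\beta>0$ and bounded $\tau$,

$$\|e^{-\beta(z-R'-k\tau)}\chi_\pm\|\le R^{o(1)}.$$

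Thus $\chi_\pm$ lives in $z>R'+k\tau-\epsilon R$, up to errors $e^{-CR}$ with arbitrary $C$. The source $(H-H_R)\psi$ contributes an error of the same size.

Let $u$ be $\psi$ or $\psi-w$. Compute $\langle h,u(t)\rangle$ by Duhamel's formula, following $\chi_-$ back to time 0 and $\chi_+$ forward to time $T+C/\epsilon$. For large $C$, the final overlap has as high an exponential rate as we wish. What remains is bounded by the norms of $u(0)$ and $F(\psi)$ on $z>R'-(T+1)\epsilon R$.

For $u=\psi$, this improves the rate to any number below $\min(\kappa,3a/2)$. By iteration, $\psi$ has every rate below $\kappa$. For $u=\psi-w$, Eq. (3) then gives every rate below $3\kappa/2$. Consequently, for each $T$ and all large $R$,

$$\sup_{t\le T}\|F(\psi)-F_0(w)\|_{L^1(z>R')}\le e^{-2.4\kappa R'}.\tag{15}$$

**Step 2: a necessary condition.** From now on $k=R/100$ and $T=1000$. Construct $P$ for $H_R$ from Lemma 1, with threshold $k/4$ and a fixed large $b$. Let $g(v)\propto e^{-(v-k)^2/\sqrt k}$ have unit integral on $[k/2,3k/2]$. For $z_*\in[R,2R]$ and $t_*\in[0,1]$, define

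$$\chi=\int_{k/2}^{3k/2}g(v)\sqrt{\frac vP}\,\exp\Big[i\!\int_0^z\!(P-v)\,dx+iv(z-z_*)-i\omega(t-t_*)\Big]dv .$$

Shifting $v$ by $\pm i\beta$ gives, on $[0,13R]\times[0,T]$ and for any fixed $\beta$,

$$|\chi|+|\chi_z|\le e^{C\sqrt k-\beta|z-z_*-k(t-t_*)|}+e^{-ck^{3/2}}.\tag{16}$$

Also $|\chi|\lesssim1$. Put

$$\mathcal I=\int_0^T\!\!\int_{z_*-2k}^{13R}\bar\chi\,F_0(w)\,dz\,dt .$$

By Lemma 1 and (16), the same integral with $F(\psi)$ in place of $F_0(w)$ equals $i\langle\chi,\psi\rangle|_0^T+O(e^{-3\kappa z_*})$. The overlaps are taken over the same $z$-interval.

At time $T$ the packet lies beyond $z_*+9R$, so its overlap with $\psi$ is $O(e^{-3\kappa z_*})$. At time 0 use (3). Each of the two exponentials evolves under $H_R$ into an exponentially decaying solution. Its overlap with $\chi$ is conserved up to negligible errors and is $O(e^{-3\kappa z_*})$ at time $T$. The remainder in (3) contributes $O(e^{-2.9\kappa z_*})$. Together with (15), this gives

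$$|\mathcal I|\le e^{-2.3\kappa z_*}\quad\text{for all }z_*,t_*\text{ and all large }R.\tag{17}$$

Let $\mathcal A$ be the event that, for all integers $R\ge R_0$, Eq. (17) holds and no interval $[j,j+1]\subset[-R^2,R^2]$ contains more than $5\log R/\log\log R$ spikes. It suffices to show that $\mathcal A$ has probability zero for every $R_0$.

**Step 3: a cluster that creates zeros.** For a finite cluster, let $w_c(y,t)$ be the linear solution with data $e^{-\kappa y}$. We construct an open set of clusters and a time $T_0<1$ with two properties:

- $w_c$ has exactly two zeros $(y_j,t_j)$ in $\mathbb R\times[0,T_0]$. They satisfy $|y_j|<1$ and $0<t_j<T_0$, and the differential $\mathbb R^2\to\mathbb C$ is invertible at each.
- $e^{\kappa y}|w_c|$ is bounded below for large $|y|$.

For the potential $\mathcal V=-3\operatorname{sech}^2Y$, the function

$$W_0(Y,\tau)=1+\tfrac32(e^{2i\tau}-1)\operatorname{sech}^2Y$$

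is an exact solution with initial value 1. For $0\le\tau\le2$ it vanishes only at $\tau=\pi/2$, $\cosh^2Y=3$. There $\partial_YW_0$ is real and nonzero, while $\partial_\tau W_0=-i$.

Rescale by $Y=\ell y$ and $\tau=\ell^2t$, with $\ell$ large. A spike becomes $U_\ell(Y)=\ell^{-2}U_s(Y/\ell)$. Its total variation is $O(\ell^{-2})$ on each horizontal line of the strip $|\operatorname{Im}Y|\le1$.

Cutting off the Fourier transform of $\mathcal V$ gives a real Schwartz function $\nu_0$ with $|U_\ell*\nu_0-\mathcal V|\le1/\ell$ in this strip. Choose $\nu_1=C/(1+Y^2/L^2)\ge|\nu_0|$, with $L$ so large that $Q=U_\ell*\nu_1$ obeys $|Q'|+|Q''|\le1/\ell$.

Place a spike wherever $\int_{-\infty}^Y(\nu_0+\nu_1)$ reaches a positive integer. The two distribution functions differ by at most 1. Hence the resulting potential is $Q+\mathcal V+O(1/\ell)$ in the strip, and its imaginary part is bounded uniformly in $\ell$. The same holds for nearby spike positions.

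The function $e^{-\kappa Y/\ell-iQ\tau}W_0$ now solves the equation up to an error $O(\ell^{-1}|e^{-\kappa Y/\ell}|)$. Lemma 2(b), with $\beta=1/10$, gives

$$e^{\kappa Y/\ell+iQ\tau}w_c=W_0+O(1/\ell)\qquad(|\operatorname{Im}Y|\le\tfrac12,\ \tau\le2).$$

Cauchy's estimates and the equation extend this to first derivatives. Fixing a large $\ell$ and $T_0=2/\ell^2$ proves both properties.

**Step 4: radiation from the zeros.** Let $\theta(t)$ be smooth, supported in $(0,T_0)$, and equal to 1 near $t_1$ and $t_2$. Set

$$\Phi(y,\omega)=\int\theta(t)e^{i\omega t}F_0(w_c)\,dt,\qquad d=\frac{\log R}{8\rho}.$$

For $v\in[k/2,3k/2]$ we claim that

$$\int_{-d}^d|\Phi|\,dy\lesssim\omega^{-4},\qquad\int_{-d}^de^{-ivy}\Phi\,dy=\omega^{-4}\Big[\sum_{j=1}^2c_je^{i\omega t_j-ivy_j}+o(1)\Big],\tag{18}$$

with $c_j\ne0$.

Away from the zeros, all time derivatives of $F_0(w_c)$ are $O(e^{-2\kappa y})$. That region contributes $O(\omega^{-n})$ for every $n$.

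Near a zero, put $(y-y_j,t-t_j)=(Y,\tau)/\omega$. Then $\omega^2F_0(w_c)\to F_0(aY+a'\tau)$, where $a,a'$ are the derivatives of $w_c$ at the zero. The $n$th $\tau$-derivative of $\omega^2F_0(w_c)$ is $O(|(Y,\tau)|^{2-n})$. Outside a smooth unit cutoff, integrate by parts five times in $\tau$. Since $v/\omega\to0$, dominated convergence gives (18).

The constant $c_j$ is the Fourier transform of $F_0(aY+a'\tau)$ at frequency $(0,1)$. Identify $\mathbb R^2$ with $\mathbb C$. Then $|x|x=\frac23\partial_{\bar x}|x|^3$, and $|x|^3$ has transform $18\pi|\xi|^{-5}$ for $\xi\ne0$. So the transform of $|x|x$ vanishes at no $\xi\neq0$. The change of variables is invertible, and therefore $c_j\ne0$.

Average the second integral in (18) against $g(v)e^{ivy_1-i\omega t_1}$. The phase of the $j=2$ term is nonstationary for large $k$, and $g$ has total variation $O(k^{-1/4})$. The average is therefore

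$$16k^{-8}[c_1+o(1)].\tag{19}$$

For the cluster translated by 3, with the same $y_1$ and $t_1$ in the weight, both phases are nonstationary. The average is then $o(k^{-8})$.

By Egorov's theorem, these estimates hold uniformly on a bounded set $\mathcal C$ of clusters of positive Lebesgue measure. We may take $|c_1|$ bounded below on $\mathcal C$, and $\mathcal C$ disjoint from $\mathcal C+3$.

**Step 5: comparing two realizations.** Place as many disjoint blocks $[z_0-2d,z_0+2d]$ as possible in $[R,2R]$. Call a block good if its spikes form a configuration in $z_0+\mathcal C$ or in $z_0+3+\mathcal C$. Blocks are independently good with probability $ce^{-4\rho d}=cR^{-1/2}$. So a good block exists with probability tending to one.

Let $\mathcal T_R$ exchange the cluster and its translate in the first good block. This involution preserves the Poisson law and does not change the spikes in $(-R,R)$. Approximating $\mathcal A$ by events that depend on a bounded interval shows that

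$$\Pr(\mathcal A\,\triangle\,\mathcal T_R^{-1}\mathcal A)\to0 .$$

Suppose $\Pr(\mathcal A)>0$. Then, for all large $R$, there are two realizations in $\mathcal A$ that differ only by this translation. Use primes for the translated one. Put $y=z-z_0$ and $\eta=A_1e^{-\kappa z_0}$, and take $(z_*,t_*)=(z_0+y_1,t_1)$ for both realizations.

Lemma 2(b) gives, for arbitrary fixed $n$ and $\beta$,

$$|w-\eta w_c|+|w'-\eta w_c'|\le\eta R^{-n}\quad(|y|\le d),\qquad|w-w'|\le\eta R^{o(1)}e^{-\beta|y|}.\tag{20}$$

For the first bound, the source comes from spikes at distance at least $d$. For the second, it comes from the cluster alone.

*The region $|y|\le d$.* By (16) we may insert $\theta(t)$, and by (20) we may replace $w$ by $\eta w_c$. For $|v-k|\le k^{1/3}$, Lemma 1 gives

$$\sqrt{v/P}\,\exp\Big[i\!\int_0^z(P-v)\,dx\Big]=e^{i\Theta}[1+o(1)],$$

where $\Theta$ is real and independent of $y$ and $v$. The other values of $v$ have negligible weight. By (18) and (19), this region contributes

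$$16\eta^2k^{-8}e^{-i\Theta}[c_1+o(1)]$$

to $\mathcal I-\mathcal I'$.

*The region $|y|>d$.* Here $F_0(w)-F_0(w')$ has $L^1$ norm $O(\eta^2R^{-n})$ by (20). It remains to compare $\chi$ and $\chi'$.

For $y<-d$, property 3 of Lemma 1 gives $|\chi-\chi'|\lesssim e^{-y^2/2\sigma^2}$. For $y>d$, the two packets have crossed translates of the same cluster. Let $P_c$ belong to the cluster alone. Then

$$\int_0^z(P-P')\,dx=\int_{-d}^d[P_c(y)-P_c(y-3)]\,dy+O(R^{-n})=O(R^{-n}),$$

because $P_c-v$ has Gaussian tails. Thus $|\chi-\chi'|=O(R^{-n})$ for $y>d$. Since $|F_0(w)|\le\eta^2R^{o(1)}e^{-2\kappa y}$, the whole outer region contributes $o(\eta^2k^{-8})$.

We conclude that $|\mathcal I-\mathcal I'|\gtrsim R^{-8}e^{-2\kappa z_*}$. This contradicts (17) for large $R$. Hence $\Pr(\mathcal A)=0$, which proves Theorem 3 and completes the proof of Theorem 2. ∎

## IV. Conclusions

We have shown that a 1D droplet in a speckle-like potential has no transition to AL in the continuum equation. At every disorder strength, almost surely, no finite localization length describes the tails. No law $q^2(t)\simeq q^2(0)+2D_\alpha t^\alpha$ with $\alpha<1/2$ can hold at long times. Below an explicit energy threshold, this spreading coexists with permanent confinement of more than half of the atoms.

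The exponents $0.2$–$0.3$ and the saturation reported in [7] therefore cannot be asymptotic properties of Eq. (1). They may still describe the simulated times, and a grid with $\Delta z=1$ removes the fast waves responsible for our bound.

We have not determined the exact exponent or estimated the crossover time, and the lower bound is proved only along a sequence of times. Whether subdiffusion with $1/2\le\alpha<1$ can also be excluded remains open.
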